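\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{\Lambda_3}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On Sets with the Fewest Arithmetic Progressions:\\
Polynomial Bounds and Longer Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $3\le k\le p$. For $f:\F_p^n\to[0,1]$, write
$\EE(f)$ for the mean of $f$, and put
$$
\Lambda_k(f)=p^{-2n}\sum_{x,d}f(x)f(x+d)\cdots f(x+(k-1)d).
$$
We identify sets with their indicator functions. Let $m_k(\alpha)$ be the
infimum of $\Lambda_k(f)$ over all $n$ and all $f$ with $\EE(f)\ge\alpha$.

Motivated by a question of Green, Croot \cite{croot} studied the sets $S$
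that minimize $\LL(S)$ subject to $|S|\ge\alpha p^n$. He proved that such a
set differs in $o(p^n)$ points from a union of cosets of a subspace of
codimension $o(n)$. For an error of $\epsilon p^n$, his proof needs a
codimension exponential in $1/\epsilon$.

Call $\gamma\in(0,1)$ {\it admissible} if subsets of $\F_p^n$ without
non-trivial three-term progressions have size $O(p^{(1-\gamma)n})$.
Ellenberg and Gijswijt \cite{eg}, following Croot, Lev and Pach \cite{clp},
showed that admissible exponents exist; for $p=3$ one may take $\gamma=1/13$.
Inserting this into Croot's proof gives codimension
$O(\epsilon^{-2/\gamma-12})$, which is the best bound we know to follow from
earlier work. We reduce it to $O(\epsilon^{1-1/\gamma})$. For $p=3$ this
replaces $\epsilon^{-38}$ by $\epsilon^{-12}$. In the statements below,
implied constants depend only on $p$ and $\gamma$.

\begin{theorem}\label{sets}
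Let $\gamma<1/5$ be admissible, let $0<\alpha\le1$, and let
$S\subseteq\F_p^n$ minimize $\LL(S)$ subject to $|S|\ge\alpha p^n$. For each
$1\le\ell\le n$ there are a subspace $W$ of codimension $\ell$ and a set $A$
such that
$$
|S\,\triangle\,(A+W)|\ \ll\ \ell^{-\gamma/(1-\gamma)}p^n .
$$
\end{theorem}

We deduce this from a more general theorem. It allows approximate minimizers,
and allows the density to be prescribed on each coset of a subspace. In this
form the exponents cannot be improved without improving the bound for
progression-free sets.

\begin{theorem}\label{functions}
Let $V\le\F_p^n$, $\Delta\ge0$ and $1\le\ell\le\dim V$. Suppose that
$f:\F_p^n\to[0,1]$ satisfies $\LL(f)\le\LL(g)+\Delta$ for every
$g:\F_p^n\to[0,1]$ having the same mean as $f$ on each coset of $V$.

{\rm(a)} If $\gamma<1/5$ is admissible, there are a subspace $W$ of
codimension $\ell$ in $V$, and a $\{0,1\}$-valued function $h$ constant on
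cosets of $W$, such that
$$
\EE|f-h|\ \ll\ \Delta^{\gamma/(1+\gamma)}+\ell^{-\gamma/(1-\gamma)}.
$$

{\rm(b)} Conversely, let $0<\gamma<1$. Suppose that one can always achieve
the error $O(\ell^{-\gamma/(1-\gamma)})$ when $\Delta=0$, or that one can
always achieve the error
$O(\Delta^{\gamma/(1+\gamma)})+o_{\ell\to\infty}(1)$. Then $\gamma$ is
admissible.
\end{theorem}

\noindent{\bf Comment.} The condition $\gamma<1/5$ is automatic for
$p\ge37$. Indeed, a Behrend sphere in $\{0,\dots,(p-1)/2\}^n$ shows that
every admissible $\gamma$ is at most $\log2/\log p$.
\bigskip

When only the total density is prescribed, one might hope for an error
decaying exponentially in the codimension. This is false. To prove it we
determine the minimum of $\LL$ exactly for a family of densities. (For exact
results in $\F_p$ at high density see \cite{gs}; for very small subsets of
$\F_3^n$ and their complements see \cite{swk}.)

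\begin{theorem}\label{ternary}
Let $p=3$.

{\rm(a)} Let $1\le a_1<\dots<a_r\le n$ be integers with $a_{i+1}\ge a_i+3$,
and put $\tau=\sum_i2^{i-1}3^{-a_i}$. The minimum of $\LL(S)$ subject to
$|S|\ge(1-\tau)3^n$ is
$$
1-3\tau+\sum_i2^i9^{-a_i}+3\sum_{i<j}2^j3^{-a_i-a_j}.
$$

{\rm(b)} There is an $\alpha\in(0,1)$ such that, for infinitely many $n$,
some set $S$ minimizing $\LL(S)$ subject to $|S|\ge\alpha3^n$ satisfies
$$
|S\,\triangle\,(A+W)|\ \gg\ (1+{\rm codim}\,W)^{-6}\,3^n
$$
for every non-zero subspace $W$ and every set $A$. For all large $n$, the
same holds with $4$ in place of $6$ at some density $16/25+o(1)$.
\end{theorem}

Thus for $p=3$ the worst-case relative error in Croot's theorem is
$n^{-\Theta(1)}$, and it remains so even if we only ask that $W\ne0$.

Finally we treat longer progressions. Their count is not controlled by
Fourier coefficients, so one expects polynomials of degree $k-2$ to enter.
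For $k=p$ it turns out that they do not, and Croot's conclusion holds
unchanged.

\begin{theorem}\label{long}
Let $3\le k\le p$ and $\epsilon>0$. There are $\Delta>0$ and $\ell$,
independent of $n$, with the following property. If $f:\F_p^n\to[0,1]$ and
$\Lambda_k(f)\le m_k(\EE f)+\Delta$, then
$$
\EE|f-h(P_1,\dots,P_\ell)|\ \le\ \epsilon
$$
for some $h:\F_p^\ell\to\{0,1\}$ and polynomials $P_i$ of degree at most
$k-2$. If $k=p$, the $P_i$ can be taken of degree at most $1$.

In particular, for fixed $\alpha$ and large $n$, a set minimizing
$\Lambda_p(S)$ subject to $|S|\ge\alpha p^n$ differs in at most
$\epsilon p^n$ points from a union of cosets of a subspace of codimension at
most $\ell$.
\end{theorem}

We have not decided whether degree $1$ suffices when $3<k<p$, nor found the
best exponent in Theorem \ref{sets} itself.

\section{Proofs of Theorems \ref{sets} and \ref{functions}}

\subsection{Additional Notation, and Two Standard Lemmas}

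For a subspace $W$, let $f_W(x)$ be the mean of $f$ on $x+W$. Put
$\omega=e^{2\pi i/p}$, and define a function on $\F_p$ by
$$
\chi(z)=\frac1p-1_{z=0}=-\frac1p\sum_{a\ne0}\omega^{az}.
$$
It has mean zero, and for distinct $t_1,t_2,t_3\in\F_p$,
\begin{equation}\label{chi}
\EE_{z,d}\,\chi(z+t_1d)\chi(z+t_2d)\chi(z+t_3d)=-(p-1)/p^3 .
\end{equation}
We often use that any two terms of a random progression are independent.
For example, it gives the identity
\begin{equation}\label{compl}
\LL(f)+\LL(1-f)=1-3\EE(f)+3\EE(f)^2 .
\end{equation}

The first lemma is an instance of pipage rounding \cite{as}.

\begin{lemma}\label{round}
If $g:\F_p^n\to[0,1]$ has integer sum, there is a set $S$ with
$\EE(S)=\EE(g)$ and $\Lambda_k(S)\le\Lambda_k(g)+p^{-n}$.
\end{lemma}

\pf The contribution of $d\ne0$ to $\Lambda_k$ is a multilinear polynomial
in the values of $g$, with non-negative coefficients. It is therefore concave
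under transfer of mass between two points. Given two fractional values, we
can thus make one of them an integer without increasing this contribution.
Repeat, and note that $d=0$ contributes at most $p^{-n}$. \done

By this lemma the set in Theorem \ref{sets} satisfies the hypothesis of
Theorem \ref{functions} with $V=\F_p^n$ and $\Delta=p^{-n}$. So Theorem
\ref{sets} follows from Theorem \ref{functions}(a).

The second lemma is Varnavides' averaging argument; compare \cite{dp}.

\begin{lemma}\label{varn}
Let $\gamma$ be admissible and put $\kappa=1+1/\gamma$. Every set
$B\subseteq\F_p^n$ of density $\beta$ has $\LL(B)\gg\beta^\kappa$.
\end{lemma}

\pf Pull $B$ back by a random affine map from a space with $M$ points. On
average the preimage has $\beta M$ points and at most $\LL(B)M^2$ non-trivial
progressions. Deleting a point from each gives
$\beta M-\LL(B)M^2\le CM^{1-\gamma}$. Take for $M$ the least power of $p$
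with $CM^{-\gamma}\le\beta/2$. \done

\subsection{Proof of Theorem \ref{functions}(a)}

Here $\kappa>6$. For a subspace $W\le V$ put
$$
J(W)=\EE\sqrt{f_W(1-f_W)}.
$$
We use $J$ in place of the usual mean square, much as Fox \cite{fox} uses
entropy. If $h$ is $f_W$ rounded to the nearest integer, then
$\EE|f-h|=\EE\min(f_W,1-f_W)\le J(W)$. So it suffices to make $J$ small.

\begin{lemma}\label{step}
Let $0\ne W\le V$, and let $D$ be the maximum of $J(W)-J(U)$ over subspaces
$U$ of codimension one in $W$. Then $D\ge0$ and
$J(W)^\kappa\ll\Delta+D\,J(W)$.
\end{lemma}

\pf Write $b=f_W(1-f_W)$ and $J=J(W)$. If $\{\sqrt b>u\}$ has density
$\beta(u)$, Lemma \ref{varn} gives $\LL(b)\gg u^6\beta(u)^\kappa$. Since
$\kappa>6$,
\begin{equation}\label{Jb}
J=\int_0^1\beta(u)\,du\ \ll\ \LL(b)^{1/\kappa}.
\end{equation}

Next we use a variant of Croot's perturbation. Take a linear form $z$ that
does not vanish on $W$, and put $g(x)=f_W(x)+b(x)\chi(z(x))$. Then
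$0\le g\le1$ and $g_V=f_V$. The map $x\mapsto(x+W,z(x))$ is onto, so
(\ref{chi}) gives $\LL(g)=\LL(f_W)-(p-1)p^{-3}\LL(b)$. Hence
\begin{equation}\label{gain}
(p-1)p^{-3}\LL(b)\ \le\ \Delta+\LL(f_W)-\LL(f).
\end{equation}

For each $U$ of codimension one in $W$, put $g_U=f_U-f_W$. This is the part
of the Fourier expansion of $f$ coming from characters whose restriction to
$W$ has kernel $U$. These classes of characters are invariant under dilation
by $-2$, and $\LL(f)=\sum_a\hat f(a)^2\hat f(-2a)$ for the normalized
transform. So
$$
\LL(f)=\LL(f_W)+\sum_U\LL(g_U).
$$
Define $\pi_U=(g_U^2)_W/b$, with $\pi_U=0$ where $b=0$. Parseval's identity
on each coset of $W$ gives $\sum_U(g_U^2)_W=(f^2)_W-f_W^2\le b$. Thus
$\sum_U\pi_U\le1$.

Let $x_1,x_2,x_3$ be a random progression. Conditioned on their cosets modulo
$W$, the points $x_1$ and $x_2$ are still independent. We apply
Cauchy--Schwarz first on each triple of cosets, then to the outer mean, and
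then to the sum over $U$:
\begin{align}
|\LL(f)-\LL(f_W)|
&\le\EE\Bigl[\sqrt{b(x_1)b(x_2)b(x_3)}
\sum_U\sqrt{\pi_U(x_1)\pi_U(x_2)\pi_U(x_3)}\Bigr]\notag\\
&\le\LL(b)^{1/2}\Bigl(\sum_U(\EE\pi_U)^2\Bigr)^{1/2}.\label{loss}
\end{align}

The function $\sigma(t)=\sqrt{t(1-t)}$ has $\sigma''=-1/(4\sigma^3)$. Since
$f_U\le pf_W$ and $1-f_U\le p(1-f_W)$, we have $\sigma(t)^2\le pb$ for $t$
between $f_W$ and $f_U$. Taylor's theorem, averaged over each coset with
$b\ne0$, therefore gives
$$
D\ \ge\ J(W)-J(U)\ \ge\ \tfrac18p^{-3/2}\,\EE(\pi_Ub^{-1/2}),
$$
where the integrand is read as $0$ if $b=0$. Consequently
$$
\sum_U(\EE\pi_U)^2\ \le\ \sum_U\EE(\pi_Ub^{-1/2})\,\EE(\pi_Ub^{1/2})\ \ll\ DJ.
$$
Now (\ref{gain}) and (\ref{loss}) give $\LL(b)\ll\Delta+(DJ\LL(b))^{1/2}$,
whence $\LL(b)\ll\Delta+DJ$. Combine this with (\ref{Jb}). \done

Starting with $W_0=V$, choose $W_{i+1}$ of codimension one in $W_i$ with $J$
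least, and write $J_i=J(W_i)$. For $i<\ell$ the lemma gives
$J_i^\kappa\le C\Delta+CJ_i(J_i-J_{i+1})$. If $J_\ell^\kappa>2C\Delta$, then
$J_i-J_{i+1}\ge J_i^{\kappa-1}/(2C)$ for all $i<\ell$, and by convexity
$$
J_{i+1}^{2-\kappa}-J_i^{2-\kappa}\ \ge\ (\kappa-2)/(2C).
$$
So in every case $J_\ell\ll\Delta^{1/\kappa}+\ell^{-1/(\kappa-2)}$, which is
the required bound. \done

\subsection{Proof of Theorem \ref{functions}(b)}

Let $B\subseteq\F_p^s$ be progression-free, with $K=|B|\ge2$. We give each
point of $B$ its own coordinate, a device used by Fox and Zhao \cite{fz} in
their work on removal lemmas. In $\F_p^s\times\F_p^B$ let
$$
V=\{0\}\times\F_p^B,\qquad S=\{(c,x):c\in B,\ x_c\ne0\}.
$$
A function with the same means as $S$ on the cosets of $V$ is supported on
$B\times\F_p^B$, so only progressions within single cosets contribute. On
each such coset $S$ is optimal, by (\ref{compl}) and the bound
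$\LL(g)\le\EE(g)^2$, which subspaces attain. So we may take $\Delta=0$.

A subspace $W$ of codimension $\ell=\lfloor K/2\rfloor$ in $V$ lies in at
most $\ell$ of the hyperplanes $x_c=0$. Over every other $c\in B$, the set
$S$ has density $1-1/p$ on each coset of $W$. The error is thus at least
$Kp^{-s}/(2p)$. The first hypothesis gives
$Kp^{-s}\ll K^{-\gamma/(1-\gamma)}$, that is, $K\ll p^{(1-\gamma)s}$.

For the second hypothesis, let $f$ be half the indicator function of
$B\times\F_p^N$, let $V$ be the whole space, and let $\ell=N\to\infty$. We
may take $\Delta=Kp^{-2s}$, and the error is at least $Kp^{-s}/2$. Thus
$Kp^{-s}\ll(Kp^{-2s})^{\gamma/(1+\gamma)}$, and again
$K\ll p^{(1-\gamma)s}$. \done

\section{Proof of Theorem \ref{ternary}}

By (\ref{compl}), we must maximize the number of progressions in the
complement $T$ of $S$. For $T\subseteq\F_3^N$ let $L(T)$ count the triples in
$T^3$ with sum zero, and put
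$$
\Psi_\mu(T)=3|T|^2-L(T)-\mu|T|,\qquad \psi(\mu)=\min_{N,T}\Psi_\mu(T).
$$
The minimum exists because $\Psi_\mu(T)\ge2|T|^2-\mu|T|$. We have $\psi\le0$,
with equality for $\mu\le0$.

Suppose three parallel hyperplanes cut $T$ into $T_0,T_1,T_2$, and put
$s=|T_1|+|T_2|$. At most $|T_1||T_2|$ lines in $T$ meet all three parts, and
each gives six triples. Therefore
\begin{equation}\label{split}
\Psi_\mu(T)\ \ge\ \Psi_{\mu-6s}(T_0)+\Psi_\mu(T_1)+\Psi_\mu(T_2),
\end{equation}
with equality when $T_0$ is an entire hyperplane.

\subsection{A Recursive Inequality}

\begin{lemma}\label{rec}
If $h\ge1$ is a power of $3$ and $4h\le\mu\le25h/4$, then every $T$ satisfies
$$
\Psi_\mu(T)\ \ge\ 2h^2-\mu h+2\psi(\mu-6h).
$$
\end{lemma}

\pf Fix $h$, and take a counterexample $(T,\mu)$ with $t=|T|$ least. The
inequality holds at $\mu=4h$, and both sides are affine in $\mu$ on
$[4h,6h]$. So we may assume $\mu=6h+\nu$ with $0\le\nu\le h/4$. From
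$\Psi_\mu(T)<2h^2-\mu h$ we obtain
\begin{equation}\label{defect}
0\ \le\ t^2-L(T)\ <\ (t-h)(\mu-2h-2t).
\end{equation}
In particular $h<t<17h/8$.

We work in the affine span of $T$, which has $M\ge3h$ points. Choose the
splitting with $|T_0|$ as large as possible, and note that $s\ge1$. Put
$\widetilde T(a)=\sum_{x\in T}\omega^{a\cdot x}$. For $a\ne0$, multiplying by
a cube root of unity turns $\widetilde T(a)$ into
$z=u_0+u_1\omega+u_2\omega^2$, where the $u_i$ count the points of $T$ in
three parallel hyperplanes and $u_0$ is the largest. Then
$0\le\Re z=(3u_0-t)/2\le t-3s/2$, so
$$
\Re\bigl(\widetilde T(a)^3\bigr)=\Re(z^3)\le|z|^2\,\Re z
\le|\widetilde T(a)|^2(t-3s/2).
$$
Since $L(T)=M^{-1}\sum_a\widetilde T(a)^3$, Parseval's identity gives
$$
t^2-L(T)\ \ge\ \tfrac32st(1-t/M)\ \ge\ st(3h-t)/(2h).
$$
Writing $v=t/h$ and using (\ref{defect}), we find
$$
\frac sh\ <\ \frac{2(v-1)(17/4-2v)}{v(3-v)}\ <\ \frac47 .
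$$
The last inequality says that $48v^2-151v+119>0$, and this quadratic has
discriminant $-47$.

By (\ref{split}),
\begin{equation}\label{split2}
\Psi_\mu(T)\ \ge\ \Psi_{\mu-6s}(T_0)-6hs+\Psi_\nu(T_1)+\Psi_\nu(T_2).
\end{equation}
Suppose first that $\mu-6s\ge4h$. The lemma holds for $T_0$, so
$$
\Psi_\mu(T)\ \ge\ 2h^2-\mu h+\sum_{i=1,2}\bigl(\psi(\nu-6s)+\Psi_\nu(T_i)\bigr).
$$
Let $R$ attain $\psi(\nu-6s)$, and place it disjointly from $T_i$ in some
larger space. Then
$$
\psi(\nu)\le\Psi_\nu(R\cup T_i)\le\Psi_\nu(R)+\Psi_\nu(T_i)+6|R||T_i|
\le\psi(\nu-6s)+\Psi_\nu(T_i).
$$
Hence $T$ is not a counterexample.

Now suppose that $\mu-6s<4h$, so that $u=s/h$ lies in $[1/3,4/7]$. In
(\ref{split2}) use the trivial bounds $\Psi_{\mu-6s}(T_0)\ge-(\mu-6s)^2/8$
and $\Psi_\nu(T_1)+\Psi_\nu(T_2)\ge s^2-\nu s$. They give
$$
8\bigl(\Psi_\mu(T)-2h^2+\mu h\bigr)\ \ge\ 8s^2-8\nu s-(6s-2h-\nu)^2 .
$$
As $s<h$, the right side decreases in $\nu\ge0$. At $\nu=h/4$ it equals
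$h^2(-28u^2+25u-81/16)$. This concave function is positive at $u=1/3$ and at
$u=4/7$, so again we have a contradiction. \done

\subsection{Construction of the Minimizers}

Put $h_i=3^{n-a_i}$. A {\it tree of type $r+1$} is the empty set. To form a
{\it tree of type $i\le r$}, choose an affine subspace with $3h_i$ points,
its {\it container}, and cut it into three parallel hyperplanes. Take all of
one hyperplane, called the {\it root piece}, and place any tree of type $i+1$
in each of the other two. A tree of type $1$ consists of $2^{i-1}$ pieces of
size $h_i$ at each level $i$, so it has $\tau3^n$ points.

Put $\mu_i=6(h_i+\dots+h_r)$. Then $\mu_{i+1}\le6h_i/26<h_i/4$. We claim that
every tree of type $i$ attains $\psi(\mu_i)$. This is clear for $i=r+1$. If
it holds for $i+1$, the equality case of (\ref{split}) shows that a tree of
type $i$ has $\Psi_{\mu_i}=2h_i^2-\mu_ih_i+2\psi(\mu_{i+1})$. By Lemma
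\ref{rec} this is the minimum.

So every tree of type $1$ maximizes $L$ among sets of its size. Its
complement $S$ then minimizes $\LL$ among sets of size $(1-\tau)3^n$, and
hence among sets of at least that size. Let $t_i$ and $e_i$ be the size and
the value of $\Psi_0$ for a tree of type $i$. Equality in (\ref{split}) gives
$e_i=2h_i^2+12h_it_{i+1}+2e_{i+1}$, and (\ref{compl}) gives
$\LL(S)=1-3\tau+9^{-n}e_1$. Unwinding the recursion proves (a).

\subsection{Random Trees Have No Approximate Periods}

Assume that $2^{r-1}\ge200n$. Build a tree $T$ of type $1$, choosing each
piece uniformly at random in its container. The {\it direction} of a piece
$H$ is the subspace $H-H$. Consider a level with $K=2^{i-1}\ge200$ pieces,
and condition on their containers. The directions are independent, and each
contains a given vector $w\ne0$ with probability at most $1/3$.

Call the level {\it bad} if some non-zero subspace of codimension at most
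$K/200$ lies in at least $K/2$ of the directions. In that case the
intersection of these directions is already the intersection of at most
$K/200$ of them. There are at most $(200e)^{K/200}\le e^{K/30}$ choices for
such a subfamily. Fix one, condition on its directions, and pick $w\ne0$ in
their intersection if possible. By Hoeffding's inequality, $w$ lies in at
least $K/2-K/200$ of the other directions with probability at most
$$
\exp\bigl(-2K(1/6-1/200)^2\bigr)\ \le\ e^{-K/20}.
$$
So the level is bad with probability at most $e^{-K/60}$. Summing over
levels, we may fix $T$ so that no level with $K\ge200$ is bad.

Let $W\ne0$ have codimension $\ell$, and take the least $i$ with
$K=2^{i-1}\ge200(\ell+1)$; then $i\le r$. At least half of the directions at
level $i$ fail to contain $W$. By averaging, some $w\in W$ lies outside at
least $K/3$ of them.

Call a piece $H$ {\it first} if $w$ is not in its direction, but is in the
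direction of its parent, if it has one. For such a piece, $H+w$ is disjoint
from $H$ and can meet $T$ only in descendants of $H$. This is clear for the
root. Otherwise it holds because $H+w$ stays in the translate of the parent
that contains $H$. The descendants have at most
$|H|\sum_{j\ge1}(2/27)^j=2|H|/25$ points, so
$|(H+w)\setminus T|\ge23|H|/25$.

Each of our $K/3$ pieces is first or descends from a first piece, and the
descendants of $H$ at any one level have at most $|H|$ points. Hence
$$
|(T+w)\setminus T|\ \ge\ \tfrac{23}{75}Kh_i .
$$
If $R$ is the complement of $A+W$, then $R+w=R$, and so
$|(T+w)\setminus T|\le|T\,\triangle\,R|$. We conclude that
\begin{equation}\label{far}
|S\,\triangle\,(A+W)|\ \gg\ 2^i3^{-a_i}\,3^n,\qquad\text{where }2^i\ll\ell+1 .
\end{equation}

Take $a_i=3i-2$, with $r$ as large as possible. Then $\tau\to9/25$ and
$2^i3^{-a_i}\ge2^{-4i}$, which proves the last assertion of (b).

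For a fixed density, take
$$
a_i=3i+10^{\lfloor\log_{10}i\rfloor}\le4i,\qquad
\alpha=1-\sum_{i=1}^\infty2^{i-1}3^{-a_i},
$$
and let $r=10^j-1$ and $n=a_r$ with $j$ large. Since $a_{r+1}-a_r\ge0.9r$, we
have $3^n\sum_{i>r}2^{i-1}3^{-a_i}<1$. So $|S|=\lceil\alpha3^n\rceil$, and
$S$ is a minimizer for $\alpha$. As $2^i3^{-a_i}\ge2^{-6i}$, the bound
(\ref{far}) completes the proof. \done

\section{Proof of Theorem \ref{long}}

\subsection{Passing to a Limit}

We use limit objects of the kind introduced by Hatami, Hatami and Hirst
\cite{hhh}, and derive the facts we need. A {\it weighted space} is a finite
or countable product $X$ of copies of $\F_p$, with the uniform measure, in
which each coordinate is assigned a degree in $\{1,\dots,p-1\}$. A {\it
random line} $\xi:\F_p\to X$ has independent coordinates, a coordinate of
degree $j$ being a uniformly random polynomial of degree at most $j$. For
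measurable $f:X\to[0,1]$ put
$$
\Lambda_k(f)=\EE\prod_{t=0}^{k-1}f(\xi(t)).
$$
We have $|\Lambda_k(f)-\Lambda_k(g)|\le k\,\EE|f-g|$. The same bound on
$\F_p^n$ shows that $m_k$ is continuous. On every weighted space,
\begin{equation}\label{lower}
\Lambda_k(f)\ \ge\ m_k(\EE f).
\end{equation}
To see this we may assume that $f$ depends on finitely many coordinates.
Replace each coordinate of degree $j$ by $z_1^j+\dots+z_M^j$, in new variables
of degree $1$. On a random line this is a sum of $M$ independent copies of
$(a+bt)^j$. These polynomials include $0$ and, as $j<p$, span all polynomials
of degree at most $j$. So the sum becomes uniform as $M\to\infty$, and
(\ref{lower}) follows. We call $f$ {\it extremal} if equality holds in
(\ref{lower}).

We quote two results. The first is due to Green and Tao \cite{gt}. The second
is the inverse theorem for the $U^{k-1}$ norm \cite{btz,tz}, combined with the
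standard inequality $|\Lambda_k(f)-\Lambda_k(g)|\le k\|f-g\|_{U^{k-1}}$.

\begin{proposition}\label{quoted}
Let $\delta>0$.

{\rm(i)} If $P$ is a polynomial on $\F_p^n$ of degree at most $j$, where
$1\le j<p$, and $|\EE\,\omega^P|\ge\delta$, then $P$ is a function of
$O_{p,\delta}(1)$ polynomials of degree less than $j$.

{\rm(ii)} If $3\le k\le p$, and $f,g:\F_p^n\to[0,1]$ satisfy
$|\Lambda_k(f)-\Lambda_k(g)|\ge\delta$, then
$|\EE(f-g)\omega^P|\ge c(p,\delta)>0$ for some polynomial $P$ of degree at
most $k-2$.
\end{proposition}

Limits in $n$ below are taken along a fixed non-principal ultrafilter.

\begin{lemma}\label{limit}
Let $f_n:G_n\to[0,1]$, where the $G_n$ are finite $\F_p$-vector spaces. There
are a weighted space $X$ with degrees at most $k-2$, a function
$f:X\to[0,1]$, and maps $P_n:G_n\to X$ with the following properties. A
coordinate of $P_n$ of assigned degree $j$ is a polynomial of degree at most
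$j$. Moreover
$$
\lim\EE(f_n)=\EE(f),\quad \lim\Lambda_k(f_n)=\Lambda_k(f),\quad
\lim\EE|f_n-h\circ P_n|=\EE|f-h|
$$
for each $h:X\to\{0,1\}$ depending on finitely many coordinates.
\end{lemma}

\pf Let ${\cal P}_j$ be the vector space of sequences of polynomials of degree
at most $j$ on the $G_n$, modulo agreement along the ultrafilter. Let
${\cal N}_j$ be the subspace of those that are functions of finitely many
elements of ${\cal P}_{j-1}$. For $1\le j\le k-2$ choose representatives of a
basis of ${\cal P}_j/{\cal N}_j$, and assign them degree $j$. Call the
resulting family $(Q_i)$. By induction on $j$, every element of
${\cal P}_{k-2}$ is a function of finitely many $Q_i$.

We claim that for a finite index set $I$, the map $t\mapsto Q_I(x+td)$ is
distributed in the limit as a random line. If not, some non-trivial
combination of coefficients
$$
R(x,d)=\sum_{i\in I}\ \sum_{s\le\deg Q_i}c_{i,s}\,[t^s]Q_i(x+td)
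$$
has $\lim\EE\,\omega^R\ne0$. Let $j$ be the largest degree of a $Q_i$ that
occurs, and put $R_s=\sum_{\deg Q_i=j}c_{i,s}Q_i$. By Proposition
\ref{quoted}(i), $R(x,ax)\in{\cal N}_j$ for every $a\in\F_p$. Modulo terms of
lower degree, $R(x,ax)=\sum_s\binom js a^sR_s(x)$. Since $j<p$, interpolation
gives $R_s\in{\cal N}_j$ for every $s$, contrary to the choice of the $Q_i$.

Put $f_I(v)=\lim\EE(f_n\mid Q_I=v)$. These functions are consistent under
conditional expectation. Choose finite sets $I_1\subseteq I_2\subseteq\cdots$
with $\|f_{I_r}\|_2\to\sup_I\|f_I\|_2$. Let $X$ have coordinates
$\bigcup_rI_r$, let $P_n$ be given by the corresponding $Q_i$, and let $f$ be
the $L^2$ limit of the $f_{I_r}$. The first and third limits follow, since
$|f-h|=f+h-2fh$.

Any $R\in{\cal P}_{k-2}$ is a function of $Q_I$ for some finite
$I\supseteq I_r$. Hence
$$
\lim|\EE(f_n-f_{I_r}\circ Q_{I_r})\,\omega^R|\ \le\ \|f_I-f_{I_r}\|_2 ,
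$$
which tends to $0$ as $r\to\infty$, uniformly in $R$. By Proposition
\ref{quoted}(ii) and the claim, $\Lambda_k(f_{I_r})\to\lim\Lambda_k(f_n)$.
This gives the second limit. \done

\subsection{Two Properties of Extremal Functions}

\begin{lemma}\label{boolean}
An extremal function is $\{0,1\}$-valued almost everywhere.
\end{lemma}

\pf Suppose that $b=f(1-f)$ is not almost everywhere zero. Then for some
$c>0$ the set $\{b>c\}$ has density greater than $1-1/(2k)$ in some cylinder,
obtained by fixing finitely many coordinates. A random line lies in this
cylinder with positive probability, and its points are then uniform there.
Hence $\Lambda_k(b)>0$.

Add a coordinate $z$ of degree $1$, and put $g=f+\eta\,b\,\chi(z)$ with
$\eta>0$ small. Then $\EE(g)=\EE(f)$. In $\Lambda_k(g)$ the terms in $\eta$
and $\eta^2$ vanish. By (\ref{chi}) and $f\ge b$,
$$
\Lambda_k(g)\ \le\ \Lambda_k(f)-\eta^3(p-1)p^{-3}\Lambda_k(b)+O(\eta^4).
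$$
This contradicts (\ref{lower}). \done

\begin{lemma}\label{lowering}
An extremal function remains extremal when the degrees of any of the
coordinates are lowered to other positive values.
\end{lemma}

\pf By $L^1$ approximation it suffices to lower one coordinate $y$ from degree
$j\ge2$ to $j-1$. Let $Q_0$ be a binary form of degree $j$ with no non-trivial
zero, obtained by homogenizing an irreducible polynomial. Let $Q$ be $0$ with
probability $1/(p+1)$, and otherwise a uniformly random non-zero multiple of
$Q_0$. For uniform $e\in\F_p^2$ the value $Q(e)$ is uniform on $\F_p$, because
$\frac1{p+1}+\frac p{p+1}p^{-2}=\frac1p$.

Substitute $y=y'+Q(w)$, where $y'$ has degree $j-1$ and $w$ consists of two
new coordinates of degree $1$. This preserves the mean of $f$. On a random
line, the coefficient of $t^j$ in $y$ is $Q(e)$, and the lower coefficients
are uniform and independent of it. So the average over $Q$ of the new value of
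$\Lambda_k$ is $\Lambda_k(f)$. By (\ref{lower}) none of these values is
smaller than $\Lambda_k(f)$, so all are equal to it. Take $Q=0$. \done

\subsection{Removing a Quadratic Coordinate}

The next lemma is the main step for $k=p$. The idea is to substitute for the
quadratic coordinate a bilinear expression that is constant over one small
coset. On that coset we are then free to use a better set.

\begin{lemma}\label{quadratic}
Let $k=p$. Suppose that $f(x,y)$ is extremal, where $x\in X=\F_p^{\mathbb N}$
has all coordinates of degree $1$, and $y\in\F_p$ has degree $2$. Then $f$
does not depend on $y$.
\end{lemma}

\pf By Lemma \ref{boolean} we may take $f$ to be $\{0,1\}$-valued. Put
$E_x=\{y:f(x,y)=1\}$, and call $E_x$ {\it partial} if it is neither empty nor
$\F_p$. Suppose that $E_x$ is partial on a set of positive measure.

Let $X_r=\{x:x_1=\dots=x_r=0\}$, which has measure $\delta=p^{-r}$, and write
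$\langle x,z\rangle=x_1z_1+\dots+x_rz_r$. The notation $o(\cdot)$ refers to
$r\to\infty$. Define
$$
F(x,y)=p\ \EE_{d\in X,\ b,c\in\F_p}\prod_{t\ne0}f(x+td,\ y+bt+ct^2),
$$
and define $F_r$ in the same way with the extra factor $1_{d\notin X_r}$.
Since $k=p$, the product defining $\Lambda_p$ is invariant under shifts of
$t$, so $F$ is the gradient of $\Lambda_p$ at $f$. We may work at Lebesgue
points $x^0$, relative to the cosets $x^0+X_r$, of all the functions
$f(\cdot,y)$ and $F(\cdot,y)$.
\medskip

\noindent{\it Step 1: lines with $d\in X_r$.} Substitute
$y=y'+\langle x,z\rangle+Q(w)$, where $y',z,w$ have degree $1$ and $Q$ is the
random form of Lemma \ref{lowering} with $j=2$. On a line whose $x$-direction
is $d$, the leading coefficient of $y$ is uniform if $d\notin X_r$, and is
$Q(e)$ if $d\in X_r$. As before, averaging over $Q$ shows that the choice
$Q=0$ preserves $\Lambda_p$. Thus
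\begin{equation}\label{parallel}
\begin{array}{c}
\text{the lines with $d\in X_r$ make the same total contribution}\\
\text{to $\Lambda_p(f)$ whether $y$ has degree $1$ or degree $2$.}
\end{array}
\end{equation}
Let $N_j(E)$ be the probability that a random polynomial of degree at most $j$
takes all its values in $E$. Divide (\ref{parallel}) by $\delta$ and let
$r\to\infty$. Since translation is continuous in $L^1$, we obtain
$\EE_xN_1(E_x)=\EE_xN_2(E_x)$.

For empty or full $E$ we have $N_1(E)=N_2(E)$. For partial $E$ we have
$N_1(E)=|E|/p^2$. If $|E|=p-1$, counting irreducible quadratics gives
$$
N_2(E)=\frac{p-1}{p^3}\Bigl(1+\frac{p(p-1)}2\Bigr)>N_1(E).
$$
So there is a set $E$ with $1\le|E|\le p-2$ such that $E_x=E$ on a set of
positive measure. Fix this $E$.
\medskip

\noindent{\it Step 2: construction of a competitor.} Take $C=x^0+X_r$, a
value $y_0\in\F_p$, and a function $\phi:C\times\F_p^2\to[0,1]$. On
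$X\times\F_p^r\times\F_p^2$, with all degrees $1$, define
$$
g(x,z,w)=\begin{cases}
f(x,\ y_0+\langle x-x^0,z\rangle),&x\notin C,\\
\phi(x,w),&x\in C.
\end{cases}
$$
Write $\bar\phi(x)=\EE_w\phi(x,w)$. Then
$\EE(g)-\EE(f)=\int_C(\bar\phi-\EE_yf)\,dx$. We claim that
\begin{align}
\Lambda_p(g)-\Lambda_p(f)
&=\int_C\bigl(\bar\phi(x)F_r(x,y_0)-\EE_y f(x,y)F_r(x,y)\bigr)dx\notag\\
&\qquad+\delta^2\bigl(I(\phi)-I(f)\bigr).\label{surgery}
\end{align}
Here $I(\phi)$ and $I(f)$ are the normalized values of $\Lambda_p$ for $\phi$
on $C\times\F_p^2$ and for $f$ on $C\times\F_p$, with all degrees taken to be
$1$.

To check this, fix the line $x+td$. For random $z,e$ consider the polynomial
$y(t)=y_0+\langle x-x^0+td,\ z+te\rangle$. There are three cases.
\begin{itemize}
\item Suppose $d\notin X_r$ and the line misses $C$. Then $x-x^0$ and $d$ are
independent modulo $X_r$, so $y(t)$ is uniform of degree at most $2$. These
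lines contribute equally to $\Lambda_p(g)$ and $\Lambda_p(f)$.
\item Suppose $d\notin X_r$ and the line meets $C$. It does so exactly once,
and $y(t)$ is uniform of degree at most $2$ subject to having the value $y_0$
there. Shifting that point to $t=0$ gives the integral in (\ref{surgery}).
\item Suppose $d\in X_r$. By (\ref{parallel}) we may count these lines for $f$
with $y$ of degree $1$. Outside $C$ this matches the count for $g$, as $y(t)$
is uniform of degree at most $1$. The lines inside $C$ give the last term.
\end{itemize}

\noindent{\it Step 3: the first-order condition.} Let $\lambda$ be the
essential supremum of $F$ on $\{f=1\}$, and put $u=f\cdot(\lambda-F)$, so that
$u\ge0$ almost everywhere. We claim that $u(x,\cdot)$ is constant for almost
every $x$.

Otherwise there are a Lebesgue point $x^0$ with $u(x^0,\cdot)\ge0$, and a
value $y_0$, such that $u(x^0,y_0)-\EE_yu(x^0,y)=2c_0>0$. Necessarily
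$f(x^0,y_0)=1$. Use Step 2 with $\phi=1$. Then $\eta=\EE(g)-\EE(f)$ lies in
$[0,\delta]$. Since $F_r=F+O(\delta)$, formula (\ref{surgery}) gives
$$
\Lambda_p(g)=\Lambda_p(f)+\lambda\eta-2c_0\delta+o(\delta).
$$

We now remove the excess mass $\eta$. Consider a point $(x,z,w)$ with
$x\notin C$, and put $y=y_0+\langle x-x^0,z\rangle$. Except with probability
$p\delta$, a random $d$ is independent of $x-x^0$ modulo $X_r$. In that case
the two non-constant coefficients of $y(t)$ are uniform as $e$ varies. So the
gradient of $\Lambda_p$ at $g$ has the value $F(x,y)+O(\delta)$ at this point.

The points with $x\notin C$, $g=1$ and $F(x,y)>\lambda-c_0$ have measure
bounded below as $r\to\infty$. Lower $g$ uniformly on them by total mass
$\eta$. This reduces $\Lambda_p$ by at least $(\lambda-c_0)\eta-O(\delta^2)$.
The resulting function has mean $\EE(f)$ and count at most
$\Lambda_p(f)-c_0\delta+o(\delta)$, contrary to (\ref{lower}).

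This proves the claim. In particular, for almost every $x$ with $E_x$ partial
we have $u(x,\cdot)=0$, that is, $F(x,y)=\lambda$ for all $y\in E_x$.
\medskip

\noindent{\it Step 4: a gain of second order.} Take a Lebesgue point $x^0$
with $E_{x^0}=E$, and put $\beta=|E|/p$. Let $y_0$ maximize
$$
F_E(y)=p\ \EE_{b,c}\prod_{t\ne0}1_E(y+bt+ct^2)
$$
over $y\in E$. Use Step 2 with
$$
\phi(x,w)=\begin{cases}
\theta\,1_{w_1w_2\ne0},&E_x=E,\\
f(x,y_0),&E_x\ne E,
\end{cases}
$$
where $\theta$ is chosen so that $\EE(g)=\EE(f)$. Then
$\theta\to|E|p/(p-1)^2$. Since $1\le|E|\le p-2$, we have $0<\theta<1$ for
large $r$.

For almost every $x\in C$, Step 3 gives
$$
\bar\phi(x)(F(x,y_0)-\lambda)=\EE_yf(x,y)(F(x,y)-\lambda).
$$
Indeed, both sides vanish if $E_x=E$, and otherwise both equal the constant
value of $-u(x,\cdot)$. As $\EE(g)=\EE(f)$, the integral in (\ref{surgery})
would therefore vanish exactly with $F$ in place of $F_r$. Uniformly for
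$x\in C$ we have $F(x,y)-F_r(x,y)=\delta(F_E(y)+o(1))$. So that integral is
$$
-\delta^2\bigl(\beta F_E(y_0)-\EE_y1_E(y)F_E(y)\bigr)+o(\delta^2),
$$
and the bracket is non-negative by the choice of $y_0$.

The set $\{w_1w_2\ne0\}$ contains no non-trivial line, so
$$
I(\phi)=\theta^p(p-1)^2p^{-4}+o(1)\le\beta/p^2+o(1).
$$
On the other hand, $I(f)=N_1(E)+o(1)=\beta/p+o(1)$. Thus
$\Lambda_p(g)<\Lambda_p(f)$ for large $r$, which contradicts (\ref{lower}).
\done

\subsection{Conclusion of the Proof}

Suppose that the main assertion of Theorem \ref{long} fails for some
$\epsilon$. Take a counterexample $f_n$ with $\Delta=1/n$ and $\ell=n$, and
apply Lemma \ref{limit}. The limit $f$ is extremal, so it is $\{0,1\}$-valued
by Lemma \ref{boolean}. It is therefore within $\epsilon/2$ in $L^1$ of a
$\{0,1\}$-valued function $h$ of finitely many coordinates. Then
$\EE|f_n-h\circ P_n|<\epsilon$ for infinitely many $n$, a contradiction.

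For $k=p$, take instead counterexamples to the assertion with degree $1$. Let
$y$ be any coordinate of $X$ of degree at least $2$. By Lemma \ref{lowering},
$f$ stays extremal when $y$ is given degree $2$ and all other coordinates
degree $1$. After adding unused coordinates if necessary, Lemma
\ref{quadratic} shows that $f$ does not depend on $y$. Hence the Fourier
expansion of $f$ involves only the coordinates of original degree $1$. We may
choose $h$ to depend only on these, and we reach the same contradiction.

Finally, fix $\alpha$. Pull back to $\F_p^n$ a function that nearly attains
$m_p(\alpha)$, raise its sum to the next integer, and apply Lemma \ref{round}.
This shows that minimizing sets satisfy
$\Lambda_p(S)\le m_p(\alpha)+o(1)\le m_p(\EE S)+o(1)$. The last assertion of
the theorem follows. \done

\end{document}
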